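\documentclass[11pt,oneside,a4paper]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\FM}{\mathfrak{M}}
\newcommand{\FP}{\mathfrak{P}}
\newcommand{\VW}{\mathsf{VW}}
\newcommand{\PT}{\mathsf{PT}}
\newcommand{\Hilb}{\mathsf{Hilb}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\inv}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
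\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ind}{ind}

\begin{document}
\title{Refined curve counting on the Enriques surface via Bradlow pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oberdieck conjectured formulas for the $K$-theoretic Vafa-Witten invariants of an Enriques surface and for the $K$-theoretic Pandharipande-Thomas invariants of its canonical bundle, and showed that the two are equivalent. We give a simpler, self-contained proof of the equivalence. It uses one family of stability conditions, whose walls come from Gieseker semistable sheaves. It needs no tilting, no derived monodromy and no general wall-crossing theorem.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{Overview}
Fix an Enriques surface $Y$ with an arbitrary ample class $H$, and write $X$ for the total space of $K_Y$. The torus $T=\BC^{\ast}$ scales the fibers of $X$ with weight $t$. For $v=(r,\beta,n)\in H^{\ast}(Y,\BZ)$, the refined Vafa-Witten invariant $\VW(v)$ of \cite{Thomas,Liu} is a $K$-theoretic count of the compactly supported Gieseker semistable sheaves on $X$ whose pushforward to $Y$ has Chern character $v$. Its definition is recalled in \eqref{JS}. Put
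\[ v^2=\beta^2-2rn-r^2,\qquad [k]_t=\frac{t^{k/2}-t^{-k/2}}{t^{1/2}-t^{-1/2}}\quad(k\in\BZ). \]
Let $a(j)=t^{-j}\chi_{-t}(\Hilb^j(Y))$ for $j\in\BZ_{\geq0}$, and $a(j)=0$ for all other $j$. By \cite{GS},
\begin{equation}\label{Goettsche}
\sum_j a(j)q^j=\prod_{m\geq1}\frac{1}{(1-t^{-1}q^m)(1-q^m)^{10}(1-tq^m)}.
\end{equation}

\begin{conj}[Oberdieck \cite{O2}]\label{conj:VW}
For every effective class $v$,
\[ \VW(v)=2\sum_{\substack{k|v\\ k\geq1\textup{ odd}}}\frac{1}{k[k]_t}\,a\Big(\frac{v^2}{2k^2}+\frac12\Big)\Big|_{t\mapsto t^k}. \]
\end{conj}

\subsection{Pandharipande-Thomas theory}
Let $P_{n,\beta}(X)$ be the moduli space of stable pairs on $X$ with curve class $\beta$ and Euler characteristic $n$, and set
\[ \PT=\sum_{\beta\geq0}\sum_{n\in\BZ}\chi\big(P_{n,\beta}(X),\widehat{\CO}^{\vir}\big)(-p)^nQ^{\beta}. \]
Define $\Omega(n,d)$ for $n,d\in\BZ$ by
\[
\sum_{n,d}\Omega(n,d)p^nq^d=\prod_{m\geq1}\frac{1}{(1-q^m)^8}
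\prod_{\substack{m\geq1\\ m\text{ odd}}}\frac{1}{(1-q^m)^2(1-t^{\pm1}q^m)(1-t^{\pm1/2}p^{\pm1}q^m)},
\]
where a factor containing $\pm$ stands for the product over all independent choices of signs. Our purpose is to reprove the main theorem of \cite{O2}.

\begin{thm}[{\cite[Thm.~1.3]{O2}}]\label{thm:main}
Conjecture~\ref{conj:VW} is equivalent to the formula
\begin{equation}\label{PTformula}
\PT=\exp\Bigg(\sum_{\substack{k\geq1\\ k\textup{ odd}}}\frac1k\sum_{\beta>0}\sum_{n\in\BZ}2\,\Omega(n,\beta^2/2)\big|_{t\mapsto t^k}\,p^{kn}Q^{k\beta}\Bigg).
\end{equation}
\end{thm}

The right side is the modified plethystic exponential $\Exp^{(2)}$ of \cite{O2}, written out. We deduce the theorem from the following variant of Toda's equation.

\begin{thm}\label{thm:Toda}
We have
\[ \log\PT=\sum_{H\cdot\beta>0}\ \sum_{n\in\BZ}\ \sum_{r\geq0}(-1)^{r-1}[r+n]_t\,\VW(r,\beta,n)\,p^nQ^{\beta}, \]
and the sum over $r$ is finite for each $(\beta,n)$.
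\end{thm}

The argument in \cite{O2} is built on two structure theorems. The first comes from running Toda's weak stability conditions on a tilted heart \cite{Toda,O1} through the wall-crossing formalism of Kuhn, Liu and Thimm \cite{KLT}; see also \cite{KLT2}, and \cite{ThomasK3} for K3 surfaces. The second combines the invariance of $\VW$ under the derived monodromy group with a classification of the orbits. The proof below uses neither. There are three simplifications.
\begin{enumerate}
\item We allow negative $n$ on the sheaf side of Theorem~\ref{thm:Toda}. One family of stability conditions for pairs $\CO(kY)\to E$ then leads from line bundles to stable pairs. The objects which split off on its walls are Gieseker semistable sheaves, so no comparison with counts of complexes is needed.
\item We cross each wall with Grassmannians in place of full flags. This gives a first order recursion, which is solved in a few lines.
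\item We invert Theorem~\ref{thm:Toda} by induction on the rank, using only twists by $\CO(H)$ and the Bogomolov inequality.
\end{enumerate}
Most of the text proves the wall-crossing that \cite{O2} imports. Apart from foundational results on moduli spaces and localization, we quote three formulas: \eqref{Goettsche}, an identity of Kronecker, and Okounkov's count of points on a threefold.

Several ideas are borrowed. Interpolating between line bundles and stable pairs by rank one complexes is Toda's idea \cite{Toda}, and our stability is of the kind introduced by Bradlow \cite{Bradlow}. Proposition~\ref{prop:cotangent} is an analogue of Toda's description of D0-D2-D6 states \cite{TodaCat}. The conditions in Section~\ref{subsec:Grass} are adapted from the flag stability of Mochizuki and Nakajima-Yoshioka \cite{Mochizuki,NY}. Shifted cotangent stacks, rigidity and Langton's method are applied to master spaces in \cite{Liu,KLT}. An induction on the rank by large twists appears in \cite{FT}. The resummation of Conjecture~\ref{conj:VW} and the treatment of the classes $(0,0,n)$ follow \cite{O2}.

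\subsection{Plan of the paper}
Section~\ref{sec:background} fixes notation and proves the one $q$-series identity we need. Section~\ref{sec:moduli} constructs the moduli stacks of pairs. In Section~\ref{sec:invariants} we cross the walls and prove both theorems.

\section{Background}\label{sec:background}
\subsection{Conventions}
Cohomology is taken modulo torsion, and $\beta>0$ means that $\beta$ is effective and non-zero. A class $v=(r,\beta,n)$ is effective if $r>0$, or $r=0$ and $\beta>0$, or $r=\beta=0$ and $n>0$. Its degree is $H\cdot\beta$. We have $\chi(v)=r+n$ and write $v(m)=v\,e^{mH}$. The Euler form of $Y$ is symmetric, and $\chi(v,v)=-v^2$. To absorb signs we put
\[ u=-t^{1/2},\qquad \{k\}=u^k-u^{-k},\qquad\text{so that}\quad \{k\}/\{1\}=(-1)^{k-1}[k]_t. \]
Sheaves on $X$ are coherent with compact support. In valuative arguments $R$ is a discrete valuation ring with uniformizer $\varpi$, which we extend when necessary. Subscripts $\eta$ and $0$ denote the generic and the closed fiber.

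\subsection{Jacobi forms}
Write $(x_1,\dots,x_k;q)=\prod_i\prod_{m\geq0}(1-x_iq^m)$. Kronecker's identity, a special case of Ramanujan's ${}_1\psi_1$ sum \cite[(5.2.1)]{GR}, states that for $|q|<|x|,|y|<1$,
\begin{equation}\label{Kronecker}
\sum_{i,j\geq0}x^iy^jq^{ij}-\sum_{i,j<0}x^iy^jq^{ij}=\frac{(q,q,xy,q/(xy);q)}{(x,q/x,y,q/y;q)}.
\end{equation}

\begin{lemma}\label{lemma:Jacobi}
For all $n,d\in\BZ$ we have
\[ \sum_{r\geq1\textup{ odd}}[r+n]_t\;a\big(d-rn-\tfrac{r^2-1}{2}\big)=\Omega(n,d). \]
\end{lemma}
\begin{proof}
The left side is the coefficient of $p^nq^d$ in the product of \eqref{Goettsche} with
\[ S=\sum_{n\in\BZ}\ \sum_{r\geq1\text{ odd}}[r+n]_t\,p^nq^{rn+(r^2-1)/2}. \]
The terms with $r+2n<0$ cancel under $r\mapsto-2n-r$. In the others put $r+2n=2i+1$ and $r=2j+1$. This gives $S=\sum_{i,j\geq0}[i+j+1]_t\,p^{i-j}q^{2ij+i+j}$. Hence $(1-t^{-1})S$ is the left side of \eqref{Kronecker} with base $q^2$ and $x=t^{1/2}pq$, $y=t^{1/2}p^{-1}q$, as one sees by substituting $(i,j)\mapsto(-1-i,-1-j)$ in the second sum. Therefore
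\[ S=\frac{(q^2,q^2,tq^2,t^{-1}q^2;q^2)}{(t^{\pm1/2}p^{\pm1}q;q^2)}, \]
and multiplying by \eqref{Goettsche} gives the product which defines $\Omega$.
\end{proof}

\section{Moduli of pairs on the local Enriques surface}\label{sec:moduli}
\subsection{Sheaves}
Compactify $X$ to a $\BP^1$-bundle $\pi:W\to Y$, with zero section $Y$ and section at infinity $D$. Since $\CO(Y)=\CO(D)\otimes\pi^{\ast}K_Y$, the divisors $2Y$ and $2D$ are fibers of a morphism $h:W\to\BP^1$. The other fibers are K3 double covers of $Y$.

A sheaf $A$ on $W$ is \emph{vertical} if it is supported on finitely many fibers of $h$. Its class is $\ch(\pi_{\ast}A)$. The sheaves on $X$ are the vertical sheaves supported away from $D$. Put $A(m)=A\otimes\pi^{\ast}\CO(mH)$. For vertical $A$, the polynomial $\chi(A(m))$ is the Hilbert polynomial for the ample divisor $\pi^{\ast}H+Y$, and twists by $\CO(Y)$ and $\CO(D)$ preserve it. So vertical semistable sheaves of a given class are bounded, and they have semistable limits over $R$ \cite{HL}.

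Let $\tau(A)$ be the monic multiple of the Hilbert polynomial. Monic polynomials of equal degree are ordered by their values at $m\gg0$, and those of smaller degree count as larger. We write $\tau_{\max}(A)$ and $\tau_{\min}(A)$ for the extreme values of $\tau$ on the Harder-Narasimhan (HN) factors, with $\tau_{\max}(0)=-\infty$ and $\tau_{\min}(0)=\infty$. We call $A$ \emph{positive} if all its HN factors of positive rank have positive degree. Quotients of positive sheaves are positive, and a positive sheaf of degree $\leq0$ has finite length.

\begin{lemma}\label{lemma:sheaves}
Let $A$ be a vertical sheaf of class $(r,\beta,n)$ and degree $d$.
\begin{enumerate}
\item[(i)] If $A$ is semistable and $r>0$, then $\beta^2\geq2rn$. If also $d>0$, then $r(r+2n)\leq\beta^2+2d^2$.
\item[(ii)] If $A$ is positive, then $\Hom(A,\CO(kY))=\Ext^1(A,\CO(kY))=0$ for all $k$.
\end{enumerate}
\end{lemma}
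\begin{proof}
Both $W\setminus D$ and $W\setminus Y$ are copies of $X$, so $A$ is a direct sum of Higgs sheaves on $Y$. Tensoring with $K_Y$ preserves Hilbert polynomials, so a Higgs field preserves the HN filtration of the underlying sheaf. Thus $\pi_{\ast}A$ is semistable whenever $A$ is.

The first inequality in (i) is now Bogomolov's. If $d>0$, then $\pi_{\ast}A$ has at most $d$ stable factors, so Serre duality gives $\chi(\pi_{\ast}A,\pi_{\ast}A)\leq2d^2$. This is the second inequality.

In (ii), the Hom group vanishes because $A$ is torsion. Serre duality on $W$ and on $Y$ identifies the Ext group with $\Hom(\pi_{\ast}A',K_Y)$, where $A'=A(-kY-2D)$. This is zero since $A'$ is positive.
\end{proof}

For an integer $c\geq0$ let $\theta_c$ be the polynomial $m+c$. Let $\Sigma_c$ be the set of classes of semistable sheaves on $X$ with positive degree and $\tau\leq\theta_c$. For $v=(r,\beta,n)$ write $\bar v=(\beta,n)$, and let $\Gamma_c$ be the monoid generated by the $\bar v$ with $v\in\Sigma_c$.

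\begin{lemma}\label{lemma:finite}
Each $(\beta,n)$ has only finitely many expressions $\bar v_1+\dots+\bar v_k$ with $v_i\in\Sigma_c$.
\end{lemma}
\begin{proof}
Let $v_i=(r_i,\beta_i,n_i)$ and $d=H\cdot\beta$. The number $k$ and the degrees of the $v_i$ are at most $d$, and $\beta_i^2\leq d^2$ by the Hodge index theorem. We have $n_i\leq cd$ if $r_i=0$, and $2n_i\leq3d^2$ if $r_i>0$ by Lemma~\ref{lemma:sheaves}(i). As $\sum n_i=n$, the $n_i$ are bounded. For $r_i>0$ the same inequality now bounds $r_i$ from above and $\beta_i^2$ from below, which leaves finitely many $\beta_i$. For $r_i=0$ the class $\beta_i$ is effective of bounded degree.
\end{proof}

\subsection{Framed complexes}
A \emph{framed complex} is an object $I\in D^b(W)$ with an isomorphism of the derived restriction $I|_D$ with $\CO_D$. It is a line bundle near $D$. Its class is
\[ \alpha(I)=-\ch\big(R\pi_{\ast}I(-D)\big). \]
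We call $I$ \emph{admissible} if it has cohomology only in degrees $0$ and $1$, the sheaf $\CH^0(I)$ is torsion free, and $\CH^1(I)$ is positive.

\begin{lemma}\label{lemma:pairs}
The admissible complexes are the complexes $I=[\CO(kY)\to E]$ in degrees $0,1$, where $k\in\BZ$ and $E$ is a positive sheaf on $X$. We have $\alpha(I)=\ch(\pi_{\ast}E)-(k,0,0)$. For positive vertical $A$,
\begin{equation}\label{Homs}
\Hom(A[-1],I)=\Hom(A,E),\qquad\Hom(I,A[-1])=\Hom(\CH^1(I),A).
\end{equation}
In particular $E=E(I)$ is determined by $I$.
\end{lemma}
\begin{proof}
Such complexes are admissible and have the stated class, and \eqref{Homs} follows from Lemma~\ref{lemma:sheaves}(ii). Conversely, let $I$ be admissible and put $L_0=\CH^0(I)^{\vee\vee}$. The obstruction to extending $\CH^0(I)\to L_0$ to $I$ lies in $\Ext^2(\CH^1(I),L_0)$. It dies in $\Ext^2(\CH^1(I),L_0(\Delta))$ if $\Delta\subset X$ is a sum of fibers of $h$ whose equation annihilates $\CH^1(I)$. Taking the cone of an extension, we get $I=[L\to E]$ with $E$ a sheaf on $X$. The line bundle $L$ is trivial on $D$, so $L=\CO(kY)$. Choose such a presentation with $E$ of minimal rank.

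If $E$ is not positive, it has a stable quotient $A$ of positive rank and degree $\leq0$. Let $S$ be the reduced fiber supporting $A$. The map $A(-S)\to A$ is not an isomorphism, so it vanishes by stability, and $A$ is a torsion free sheaf on $S$. The cokernel of $L|_S\to A$ is a quotient of $\CH^1(I)$, hence positive. So this map is non-zero, and therefore injective. Its cokernel then has degree $\leq0$, hence finite length, and so vanishes because $L|_S$ is locally free. Thus $I=[L(-S)\to\ker(E\to A)]$, which contradicts minimality.
\end{proof}

From now on $\tau$ denotes $\tau(v)$ for some class $v$ of rank $\geq0$ and positive degree. Let $\CS_{\tau}$ be the finite length abelian category consisting of $0$ and the vertical semistable sheaves with $\tau(A)=\tau$. An admissible complex $I$ is \emph{$\tau$-semistable} if
\begin{equation}\label{stability}
\tau_{\max}(E(I))\ \leq\ \tau\ \leq\ \tau_{\min}(\CH^1(I)).
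\end{equation}
By \eqref{Homs}, a framed complex with cohomology in degrees $0,1$ is $\tau$-semistable if and only if
\begin{equation}\label{vanishing}
\Hom(B,I)=\Hom(B'[-1],I)=\Hom(I,B''[-1])=0
\end{equation}
for all torsion sheaves $B$ and all vertical semistable $B',B''$ with $\tau(B')>\tau>\tau(B'')$.

\begin{lemma}\label{lemma:maps}
Let $I$ be $\tau$-semistable and $A\in\CS_{\tau}$.
\begin{enumerate}
\item[(i)] All maps $A\to E(I)$ and $\CH^1(I)\to A$ have image in $\CS_{\tau}$. For an injective map of the first kind, the cone of $A[-1]\to I$ is $\tau$-semistable. For a surjective map of the second kind, so is the cocone of $I\to A[-1]$. If $A$ lies on $X$, then so is every extension $A[-1]\to J\to I$.
\item[(ii)] Let $I'$ be $\tau$-semistable of the same class as $I$. Every $f:I\to I'$ with $f|_D=0$ factors through $A'[-1]$ for a subsheaf $A'\subset E(I')$ with $A'\in\CS_{\tau}$.
\end{enumerate}
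\end{lemma}
\begin{proof}
(i) The images satisfy $\tau_{\max}\leq\tau\leq\tau_{\min}$. The cone is $[\CO(kY)\to E/A]$, which satisfies \eqref{stability}. The cocone has the same $\CH^0$ as $I$, its $\CH^1$ is $\ker(\CH^1(I)\to A)$, and it inherits the second vanishing in \eqref{vanishing} from $I$. Extensions preserve \eqref{vanishing}.

(ii) If $\CH^0(f)=0$, then $f$ comes from a map $\CH^1(I)\to E(I')$, and we let $A'$ be its image. Otherwise $f$ vanishes along $D$ to a finite order $j\geq1$, and lifts to a map $I\to I'(-jD)$ which is non-zero on $D$. As $\CO_D(D)$ is numerically trivial, the lift is an isomorphism near $D$. The cohomology of its cone consists of two sheaves $C^0,C^1$ on $X$, with
\[ \ch(\pi_{\ast}C^1)=\ch(\pi_{\ast}C^0)+(j,0,0). \]
For $B'$ as in \eqref{vanishing} we have $\Hom(B',I'(-jD))=\Hom(B',I[1])=0$. So $\tau_{\max}(C^0)\leq\tau$, and hence $\tau(C^1)<\tau$. This is impossible, because $C^1$ is a quotient of $\CH^1(I')$.
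\end{proof}

\subsection{The moduli stack}
Framed complexes without negative self-extensions form an algebraic stack, locally of finite type \cite{Lieblich}. Let $\FM_{\tau}(\alpha)$ be the locus of $\tau$-semistable complexes of class $\alpha$. Tensoring with $\CO(-Y)$ gives $T$-equivariant isomorphisms
\begin{equation}\label{twist}
\FM_{\tau}(r,\beta,n)\cong\FM_{\tau}(r+1,\beta,n).
\end{equation}

Let $\FP$ be the derived stack of exact sequences $0\to\CO_Y\to\CE\to\CQ\to0$ of sheaves on $Y$. Its tangent complex is $R\Hom(\CQ,\CE)[1]$, of class
\[ P_{\FP}=R\Gamma(\CE)-R\Hom(\CE,\CE). \]
So $\FP$ is quasi-smooth. By Serre duality, the classical truncation of $T^{\ast}[-1]\FP$ parametrizes such a sequence together with a map $y:\CE\to\CQ\otimes K_Y$. We let $T$ scale $y$ with weight $t$.

\begin{prop}\label{prop:cotangent}
Let $\alpha=(r,\beta,n)$ and $\tau\leq\theta_c$. The locus $\FM_{\tau}(\alpha)$ is open and of finite type, and it is empty unless $\bar\alpha\in\Gamma_c$. For $r\gg0$ it is, $T$-equivariantly, an open substack of the truncation of $T^{\ast}[-1]\FP$, and in its equivariant $K$-theory
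\begin{equation}\label{Kclass}
P_{\FP}-tP_{\FP}^{\vee}=R\Gamma(\CO_W)-R\Hom(I,I).
\end{equation}
\end{prop}
\begin{proof}
The HN factors of $E(I)$ have classes $v_i\in\Sigma_c$ with $\sum\bar v_i=\bar\alpha$. By Lemma~\ref{lemma:finite} the pairs $\CO(kY)\to E(I)$ are bounded, so the locus is constructible. It is also stable under generization. Indeed, a sheaf which violates \eqref{vanishing} over $\eta$ has a flat limit of the same kind, and the limit violates \eqref{vanishing} by semicontinuity. So the locus is open.

Call $I\in D^b(W)$ a \emph{Kronecker complex} if $\CE=R\pi_{\ast}I(-D)[1]$ and $\CQ=R\pi_{\ast}I[1]$ are sheaves. This is an open condition. Beilinson's resolution of the relative diagonal gives, functorially and in families,
\[ I=[\pi^{\ast}\CE(-Y)\to\pi^{\ast}\CQ]. \]
Since $\pi_{\ast}\CO(Y)=\CO\oplus K_Yt$, this identifies Kronecker complexes with the abelian category of pairs of maps $x:\CE\to\CQ$ and $y:\CE\to\CQ\otimes K_Y$. The restriction $I|_D$ is the complex given by $x$. So a framing means that $x$ is surjective with kernel $\CO_Y$, and framed Kronecker complexes form the truncation of $T^{\ast}[-1]\FP$.

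For vertical $A$, the shift $A[-1]$ is a Kronecker complex. The shifts of sheaves on $X$ are those with $x$ invertible. The line bundles $\CO(kY)$ with $k<0$ are Kronecker complexes too. For $I\in\FM_{\tau}(\alpha)$ we have $k=\rk E(I)-r$, and $\rk E(I)$ is bounded independently of $r$. So $I$ is a Kronecker complex if $r\gg0$.

Finally, the resolution gives $[I]=[\CO_W]-[\iota_{\ast}\CE]$, where $\iota$ is the zero section. Equation \eqref{Kclass} follows from Serre duality and $K_X=t^{-1}$.
\end{proof}

\section{K-theoretic invariants of the Enriques surface}\label{sec:invariants}
\subsection{Nekrasov-Okounkov twists}\label{subsec:NO}
Let $M$ be a separated algebraic space of finite type with a $T$-action such that $M^T$ is proper. Suppose $M$ has an equivariant perfect obstruction theory with $T^{\vir}=P-tP^{\vee}$ in $K$-theory, where $P$ has constant rank. All our spaces are quotients of quasi-projective schemes by linearized group actions, so global resolutions exist. Following \cite{NO} put
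\[ \inv{M}=\chi\left(M^T,\frac{\CO^{\vir}_{M^T}\otimes K_{\vir}^{1/2}}{\Lambda_{-1}(N^{\vir})^{\vee}}\right),\qquad K_{\vir}^{1/2}=t^{\rk P/2}\det P^{\vee}. \]
Another square root differs by a torsion line bundle and gives the same value. The virtual structure sheaf depends on the obstruction theory only through its $K$-class \cite[Thm.~4.2]{ThomasFulton}.\footnote{The result is stated there for schemes. In general, let $C\subset E_1$ and $C'\subset E'_1$ be the cones of two obstruction theories. Their fiber product over the intrinsic normal cone is an affine bundle over each, compatibly with scaling. Hence the series $\Lambda_{-z}(E^0)\sum_i[\CO_{C,i}]z^i$, formed from the graded pieces of $\CO_C$, is the same for both. Its product with $\Lambda_{-z}(E^{-1}-E^0)$ is a polynomial whose value at $z=1$ is $\CO^{\vir}$.} So $\inv{M}$ depends only on the $T$-space $M$ and the class $T^{\vir}$. It is multiplicative in products.

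A \emph{Joyce-Song pair} is a semistable sheaf $A$ with a section $\sigma\in H^0(A(m))$ which lies in no proper subsheaf belonging to $\CS_{\tau(A)}$. For $m\gg0$ let $J_m(v)$ be the moduli space of such pairs on $X$ of class $v$. Its obstruction theory has
\[ P=H^0(A(m))-R\Hom(\pi_{\ast}A,\pi_{\ast}A). \]
We let $J_m(0)$ be a point. The Euler form of sheaves on $X$ vanishes, so the definition of the Vafa-Witten invariants in \cite{Thomas,Liu} reads
\begin{equation}\label{JS}
1+\sum_{v}\inv{J_m(v)}x^v=\exp\Big(\sum_{v}\frac{\{\chi(v(m))\}}{\{1\}}\VW(v)x^v\Big).
\end{equation}
Here both sums run over the effective classes with a fixed value of $\tau(v)$, and each coefficient is taken for $m\gg0$. It follows that $\VW(v(1))=\VW(v)$, and that $\VW(v)=0$ if there is no semistable sheaf of class $v$.

We need the rigidity principle of \cite{NO} in the following form, compare \cite{Liu,KLT}.

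\begin{lemma}\label{lemma:rigidity}
Suppose that $M$, its obstruction theory and $P$ are equivariant for $T\times\BC^{\ast}$. Assume $M^{T'}$ is proper for every one-dimensional subtorus $T'$ on which $t$ is non-trivial. For a component $Z$ of $M^{\BC^{\ast}}$, let $\ind Z$ be the rank of the part of $P|_Z$ of positive $\BC^{\ast}$-weight, minus the rank of the part of negative weight. Then
\[ \sum_Z\{\ind Z\}\inv{Z}=0. \]
\end{lemma}
\begin{proof}
Let $z$ be the weight of $\BC^{\ast}$. Define $f(t,z)$ like $\inv{M}$, but by localization to the fixed locus of the whole torus. Up to the factor $t^{\rk P/2}$, it is a rational function with poles along hypersurfaces $w=\zeta$, where $w$ is a primitive character and $\zeta$ a root of unity.

Let $w\neq t^{\pm1}$, put $T'=\ker w$, and complete $w$ to a basis $w,w'$ of the characters. On the proper space $M^{T'}$, expand $K_{\vir}^{1/2}/\Lambda_{-1}(N^{\vir})^{\vee}$ as a Laurent series in $w'$. The virtual Euler characteristic of each coefficient is a Laurent polynomial in $w$. By virtual localization \cite[Thm.~5.13]{KS} for the torus $\ker w'$, it is the corresponding coefficient of $f$. So $f$ has no pole along $w=\zeta$, and is therefore a Laurent polynomial in $z$.

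A Chern root $L$ of the moving part of $P|_Z$ contributes the factor $(t^{1/2}-t^{-1/2}L)/(L-1)$ to $f$. This tends to $u$ as $L\to0$ and to $u^{-1}$ as $L\to\infty$. So $f$ has the finite limits $\sum_Zu^{\pm\ind Z}\inv{Z}$ at $z=0,\infty$. Hence $f$ is constant in $z$, and the two limits agree.
\end{proof}

\subsection{Grassmannians}\label{subsec:Grass}
Let $M^-_{\tau}(\alpha)$ and $M^+_{\tau}(\alpha)$ be the loci in $\FM_{\tau}(\alpha)$ where the first, respectively the second, inequality in \eqref{stability} is strict. We construct a sequence of spaces between them.

Fix $\tau$ and $\alpha$. Write $\alpha'\preceq\alpha$ if $\FM_{\tau}(\alpha')$ is non-empty and $\alpha-\alpha'$ is the class of an object of $\CS_{\tau}$. There are finitely many such $\alpha'$ by Lemma~\ref{lemma:finite}. Using \eqref{twist}, we assume that their ranks are large enough for Proposition~\ref{prop:cotangent}. For a Kronecker complex $I$ and a vertical sheaf $A$ put
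\[ V(I)=H^0(Y,\CE(m)),\qquad V(A)=V(A[-1]),\qquad N(v)=\chi(v(m)). \]
The functor $V$ is left exact. We take $m$ so large that, for the finitely many classes $\alpha'\preceq\alpha$ and the classes in $\CS_{\tau}$ among their differences, $\CE(m)$ is globally generated without higher cohomology and \eqref{JS} holds. On objects of these classes $V$ is exact, and is a vector bundle of rank $N>0$.

For $\epsilon\in\{0,1\}$ and $\ell\geq0$, let $M^{\ell}_{\epsilon}(\alpha')$ parametrize $I\in\FM_{\tau}(\alpha')$ with an $\ell$-dimensional subspace $F\subset V(I)\oplus\BC^{\epsilon}$, such that for all $A\in\CS_{\tau}$:
\begin{enumerate}
\item[(a)] no non-zero map $I\to A[-1]$ annihilates $F$;
\item[(b)] for every map $A[-1]\to I$, the image of $V(A)$ in $V(I)$ meets $F$ trivially.
\end{enumerate}
In (a) the map acts by zero on $\BC^{\epsilon}$. We write $M^{\ell}=M^{\ell}_0$. By \eqref{Homs} and Lemma~\ref{lemma:maps}(i),
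\begin{equation}\label{ends}
M^0(\alpha')=M^+_{\tau}(\alpha'),\qquad M^{N(\alpha')}(\alpha')=M^-_{\tau}(\alpha').
\end{equation}
A second torus $\BC^{\ast}$ acts by scaling $\BC^{\epsilon}$. Limits will be constructed by the following form of Langton's argument, compare \cite[Thm.~2.B.1]{HL}.

\begin{lemma}\label{lemma:Langton}
Let $J$ be a family over $R$ in $\FM_{\tau}(\alpha')$ or in $\CS_{\tau}[-1]$, and let $F\to V(J)$ be a map from a finite free $R$-module. If \textup{(a)} holds on the geometric generic fiber, then there is a family $J'\subset J$ of the same kind, with $J'_{\eta}=J_{\eta}$, such that $F$ maps to $V(J')$ and \textup{(a)} holds on $J'_0$.
\end{lemma}
\begin{proof}
We work with Kronecker complexes and omit the shifts. Put $J^0=J$. Let $A_i$ be the largest quotient of $J^i_0$ in $\CS_{\tau}$ which annihilates $F$, and let $J^{i+1}=\ker(J^i\to A_i)$. Then $F$ maps to $V(J^{i+1})$. The fiber $J^{i+1}_0$ has the subobject $A_i$ with quotient $\ker(J^i_0\to A_i)$, so it is semistable by Lemma~\ref{lemma:maps}(i). Multiplication by $\varpi$ induces a map $A_i\to A_{i+1}$. It is surjective, since otherwise $J^i/(\varpi J^i+J^{i+2})$ would be a larger quotient than $A_i$.

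Suppose that no $A_i$ vanishes. After discarding finitely many steps, all the surjections are isomorphisms. Then $J^0/J^j$ is flat over $R/\varpi^j$ for all $j$. Consider the Quot scheme of those quotients of $J^0$ in $\CS_{\tau}$ which have the class of $A_0$ and annihilate $F$. It is of finite type over $R$ and has an $R/\varpi^j$-point for every $j$. So its generic fiber is non-empty, which contradicts (a).
\end{proof}

\begin{prop}\label{prop:proper}
The locus $M^{\ell}_{\epsilon}(\alpha')$ is open in the Grassmann bundle over $\FM_{\tau}(\alpha')$, and is a separated algebraic space. If $M^-_{\tau}(\alpha'')^T$ is proper for all $\alpha''\preceq\alpha$, then $M^{\ell}_{\epsilon}(\alpha')^{T'}$ is proper for every subtorus $T'\subset T\times\BC^{\ast}$ on which $t$ is non-trivial.
\end{prop}
\begin{proof}
\emph{Openness.} By Lemma~\ref{lemma:maps}(i) it suffices to test (a) and (b) on a bounded family of sheaves, so both conditions are constructible. We show that their failure specializes. If $I_{\eta}\to A_{\eta}[-1]$ violates (a), extend $A_{\eta}$ over $R$ and scale the map so that it extends and is non-zero on the closed fiber. It still annihilates $F$.

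If $g:A_{\eta}[-1]\to I_{\eta}$ violates (b), choose $\sigma\in V(A_{\eta})$ with $0\neq g(\sigma)\in F_{\eta}$. Replace $A_{\eta}$ by the smallest subobject in $\CS_{\tau}$ containing $\sigma$. By Lemma~\ref{lemma:Langton}, $(A_{\eta},\sigma)$ extends over $R$ so that $\sigma_0$ lies in no proper subobject of $A_0$. Scale $g$ so that $g_0\neq0$. Then $\sigma_0$ does not lie in the kernel of $g_0$, so $0\neq g_0(\sigma_0)\in F_0$.

\emph{Separatedness.} Let $(I,F)$ and $(I',F')$ be two points. Let $f:I\to I'$ satisfy $f|_D=0$ and $f(F)\subset F'$, where $f$ acts by zero on $\BC^{\epsilon}$. Factor $f$ as in Lemma~\ref{lemma:maps}(ii). Then (b) shows that $I\to A'[-1]$ annihilates $F$, so $f=0$ by (a).

Applied to $g-1$, this shows that every automorphism $g$ of $(I,F)$ is trivial, so we have an algebraic space. Now let $g$ be an isomorphism between the generic fibers of two families. Choose $j$ such that $f=\varpi^jg$ extends with $f_0\neq0$. Since $f|_D=\varpi^j$ we have $j\geq0$, and the previous paragraph excludes $j>0$. So $g$ extends, and likewise $g^{-1}$.

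\emph{Properness.} The fixed locus is closed, so it suffices to find a limit of a $T'$-fixed point $(I_{\eta},F_{\eta})$ in $M^{\ell}_{\epsilon}(\alpha')$. Since $T'$ surjects onto $T$, the complex $I_{\eta}$ is isomorphic to its $T$-translates. Let $A_{\eta}\subset E(I_{\eta})$ be the largest subsheaf in $\CS_{\tau}$, and let $\bar I_{\eta}$ be the cone of $A_{\eta}[-1]\to I_{\eta}$. Both are canonical, hence $T$-invariant. So $A_{\eta}$ is supported on $Y$, and extends to a family $A$ of semistable sheaves on $X$. By assumption $\bar I_{\eta}$ extends to a family $\bar I$ in $M^-_{\tau}$.

By (b), $F_{\eta}$ injects into $V(\bar I_{\eta})\oplus\CO_{\eta}^{\epsilon}$. Let $F$ be its intersection with $V(\bar I)\oplus R^{\epsilon}$. Replace $A$ by $\varpi^{-j}A$ with $j\gg0$. Then the extension class of $I_{\eta}$ is defined over $R$, which gives a family $A[-1]\to I\to\bar I$, and moreover $F\subset V(I)\oplus R^{\epsilon}$. By Lemma~\ref{lemma:Langton} we may shrink $I$ so that (a) holds on $I_0$. We still have a map $I\to\bar I$, and the composite
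\[ F_0\to V(I_0)\oplus\CO_0^{\epsilon}\to V(\bar I_0)\oplus\CO_0^{\epsilon} \]
is injective. So $F$ is a subbundle. Condition (b) holds as well, because $\bar I_0$ receives no non-zero map from $\CS_{\tau}[-1]$.
\end{proof}

The Grassmann bundle is pulled back from a Grassmann bundle $\mathfrak G$ over an open part of $\FP$. As $\mathfrak G\to\FP$ is smooth, the two stacks have the same obstruction sheaf. So $M^{\ell}_{\epsilon}(\alpha')$ is open in the truncation of $T^{\ast}[-1]\mathfrak G$. The cotangent complex of this derived stack is an obstruction theory \cite[Prop.~1.2]{STV}, and it is isomorphic to its dual shifted by one \cite{Calaque}. Since our objects have no automorphisms, it has amplitude $[-1,0]$. We obtain a $T\times\BC^{\ast}$-equivariant perfect obstruction theory with $T^{\vir}=P-tP^{\vee}$, where
\begin{equation}\label{polarization}
P=R\Gamma(\CE)-R\Hom(\CE,\CE)+\Hom\big(F,(V\oplus\BC^{\epsilon})/F\big).
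\end{equation}
In particular $\inv{M^{\pm}_{\tau}(\alpha)}$ is defined whenever the $T$-fixed locus is proper. By \eqref{twist} and \eqref{Kclass} it depends only on $\tau$ and $\bar\alpha$, and we use the same notation in every rank.

\subsection{Wall-crossing}
For a linear function $\lambda:H^{\ast}(Y,\BZ)\to\BZ$ put
\[ G_{\lambda}=\exp\Big(\sum_{\tau(v)=\tau}\frac{\{\lambda(v)\}}{\{1\}}\VW(v)x^v\Big), \]
where $v$ runs over effective classes. By \eqref{JS}, $G_N$ is the generating series of the $\inv{J_m(v)}$.

\begin{prop}\label{prop:wall}
Assume that $M^-_{\tau}(\alpha')^T$ is proper for all $\alpha'\preceq\alpha$. Then $M^+_{\tau}(\alpha)^T$ is proper, and $\inv{M^+_{\tau}(\alpha)}$ is the coefficient of $x^{\alpha}$ in
$G_{\chi}\cdot\sum_{\alpha'\preceq\alpha}\inv{M^-_{\tau}(\alpha')}x^{\alpha'}$.
\end{prop}
\begin{proof}
Properness follows from Proposition~\ref{prop:proper} and \eqref{ends}. We apply Lemma~\ref{lemma:rigidity} to $M^{\ell}_1(\alpha)$ for $\ell\geq1$.

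\emph{Fixed loci.} As there are no automorphisms, a $\BC^{\ast}$-fixed family is a graded Kronecker complex with a graded subbundle $F$. The framing has weight $0$ and the summand $\BC$ has weight $1$. So $I=I'\oplus\bigoplus_{i\neq0}A_i[-1]$, where $I'$ is $\tau$-semistable and $A_i\in\CS_{\tau}$ by \eqref{vanishing}. By (b), the part of $F$ of non-zero weight injects into $\BC$. By (a), $A_i=0$ unless $F$ has a part of weight $i$. This leaves two cases.
\begin{itemize}
\item $F\subset V(I)$ and $I=I'$. This locus is $M^{\ell}(\alpha)$.
\item $I=I'\oplus A[-1]$ and $F=F'\oplus\BC\cdot(\sigma,1)$. Here $A$ has weight $1$ and may be zero, $F'\subset V(I')$, and $\sigma\in V(A)$. Conditions (a) and (b) say exactly that $(I',F')$ satisfies (a) and (b), and that $(A,\sigma)$ is a Joyce-Song pair. These loci are $M^{\ell-1}(\alpha')\times J_m(v)$ with $\alpha'+v=\alpha$.
\end{itemize}
In both cases the weight zero part of \eqref{polarization} is the sum of the classes $P$ of the factors. In the first case the moving part is $\Hom(F,\BC)$, so the index is $\ell$. In the second case $\CE=\CE'\oplus\pi_{\ast}A$, and the parts of weight $1$ and $-1$ have ranks
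\[ \chi(v)-\chi(\alpha',v)+(\ell-1)N(v)\qquad\text{and}\qquad-\chi(v,\alpha')+N(\alpha')-\ell+1. \]
The Euler form is symmetric, so with $\lambda=\chi+(\ell-1)N$ Lemma~\ref{lemma:rigidity} gives
\begin{equation}\label{recursion}
\{\ell\}\inv{M^{\ell}(\alpha)}=\sum_{\alpha'+v=\alpha}\{N(\alpha')-\ell+1-\lambda(v)\}\,\inv{M^{\ell-1}(\alpha')}\,\inv{J_m(v)}.
\end{equation}
The same holds with $\alpha$ replaced by any class $\preceq\alpha$.

\emph{Solving the recursion.} Put $Z^{\ell}=\sum_{\alpha'\preceq\alpha}\inv{M^{\ell}(\alpha')}x^{\alpha'}$, and discard all monomials with other exponents in the identities for $Z^{\ell}$. Let $u^{\lambda}$ denote the substitution $x^v\mapsto u^{\lambda(v)}x^v$. Then \eqref{recursion} reads
\[ \{\ell\}Z^{\ell}=u^{1-\ell}\,(u^{N}Z^{\ell-1})(u^{-\lambda}G_N)-u^{\ell-1}\,(u^{-N}Z^{\ell-1})(u^{\lambda}G_N). \]
The identity $u^{\pm j}\{i\}+u^{\mp i}\{j\}=\{i+j\}$ shows that $(u^{\pm N}G_{\lambda})(u^{\mp\lambda}G_N)=G_{\lambda+N}$. So if we write $Z^{\ell}=G_{\chi+\ell N}\sum_{\alpha'}U^{\ell}(\alpha')x^{\alpha'}$, the recursion becomes
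\[ \{\ell\}\,U^{\ell}(\alpha')=\{N(\alpha')-\ell+1\}\,U^{\ell-1}(\alpha'). \]
Hence $U^{\ell}(\alpha')$ equals $U^0(\alpha')$ for $\ell=N(\alpha')$, and vanishes for $\ell>N(\alpha')$. Take $\ell=N(\alpha)$. All other $\alpha'\preceq\alpha$ have $N(\alpha')<\ell$, so \eqref{ends} gives $\inv{M^-_{\tau}(\alpha)}=U^0(\alpha)$. The same holds for each $\alpha'\preceq\alpha$. The claim is now the equation $Z^0=G_{\chi}\sum U^0(\alpha')x^{\alpha'}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Toda}]
Fix $c\geq0$ and $\gamma\in\Gamma_c$. The \emph{walls} are $\theta_c$ and the $\tau(v)$ with $v\in\Sigma_c$ and $\gamma-\bar v\in\Gamma_c$. By Lemma~\ref{lemma:finite} there are finitely many, say $\tau_1<\dots<\tau_s=\theta_c$. Consider the classes $\alpha$ with $\gamma-\bar\alpha\in\Gamma_c$.

Let $I$ be of class $\alpha$ and semistable for some $\tau\leq\theta_c$. It is semistable exactly on the interval \eqref{stability}. By Lemma~\ref{lemma:maps}(i) and Proposition~\ref{prop:cotangent}, the lower end of this interval is a wall unless $E(I)=0$, and the upper end is a wall unless it exceeds $\theta_c$. Hence $M^+_{\tau_i}(\alpha)=M^-_{\tau_{i+1}}(\alpha)$, and $M^-_{\tau_1}(\alpha)$ contains only line bundles $\CO(kY)$. As $H^{>0}(\CO_W)=0$, the latter space is a reduced point with invariant $1$ if $\bar\alpha=0$. Otherwise it is empty.

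We can therefore apply Proposition~\ref{prop:wall} to one wall after another. The invariants $\inv{M^{\pm}_{\tau}(\alpha)}$ do not depend on the rank, so we may substitute $x^{(r,\beta,n)}\mapsto(-p)^nQ^{\beta}$. Since $\gamma$ was arbitrary, we obtain
\begin{equation}\label{truncated}
Z_c:=\sum_{\beta,n}\inv{M^+_{\theta_c}(0,\beta,n)}(-p)^nQ^{\beta}
=\exp\Big(\sum_{(r,\beta,n)\in\Sigma_c}(-1)^{r-1}[r+n]_t\VW(r,\beta,n)p^nQ^{\beta}\Big).
\end{equation}
This holds in the ring of formal series with exponents in $\Gamma_c$, which is defined by Lemma~\ref{lemma:finite}. That lemma also shows that the sums over $r$ are finite.

It remains to let $c\to\infty$. For $I\in M^+_{\theta_c}(0,\beta,n)$ the sheaf $\CH^1(I)$ has dimension $\leq1$. The class has rank zero, so $\CH^0(I)$ has trivial determinant. It is thus the ideal of a subscheme $C\subset X$ of dimension $\leq1$. We get
\[ \beta=[C]+[\CH^1(I)],\qquad n=\chi(\CO_C)+\chi(\CH^1(I))\geq\chi(\CO_C)+c\deg\CH^1(I). \]
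The Euler characteristic of a projective curve is bounded below in terms of its degree. So $\beta\geq0$, and $n$ has a lower bound which depends on $\beta$ but not on $c$. Each coefficient of $\log Z_c$ is therefore a fixed polynomial in a fixed finite set of coefficients of $Z_c$.

For given $(\beta,n)$ and $c\gg0$, the inequality forces $\CH^1(I)$ to have finite length. Then $\Ext^2(\CH^1(I),\CO_W)=0$, so $I=[\CO_W\to E]$ with $\dim E\leq1$, and $E$ is pure by \eqref{stability}. Thus $I$ is a stable pair. Conversely, the stable pairs in $P_{n,\beta}(X)$ are bounded, so they all lie in $M^+_{\theta_c}(0,\beta,n)$ for $c\gg0$. Deformations of a stable pair are the same as deformations of its complex with trivial determinant \cite[Thm.~2.7]{PT}. Hence $M^+_{\theta_c}(0,\beta,n)\cong P_{n,\beta}(X)$, and the classes $T^{\vir}$ agree by \eqref{Kclass}. So each coefficient of $\log Z_c$ stabilizes to that of $\log\PT$, and \eqref{truncated} proves the theorem.
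\end{proof}

\begin{rmk}
In positive rank, the invariants $\VW_m(v)$ defined by \eqref{JS} are independent of $m\gg0$ by \cite{Liu}. The argument above shows this whenever $(r,\beta)\neq0$. Indeed, Proposition~\ref{prop:wall} uses only one large $m$, and expresses $\{\chi(v)\}\VW_m(v)$ through the $\inv{M^{\pm}_{\tau}}$ if $v$ has positive degree. Moreover $\VW_m(v)=\VW_{m-j}(v(j))$, and $v(j)$ has positive degree and Euler characteristic for $j\gg0$.
\end{rmk}

\subsection{Numerical consequences}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\VW'(v)$ be the right side of Conjecture~\ref{conj:VW}, and put $\delta=\VW-\VW'$. The term indexed by $k$ in $\VW'(r,\beta,n)$ vanishes unless $r/k$ is odd and $v^2\geq-k^2$. These conditions imply $r>0$ and $\beta^2-2rn\geq r^2-k^2\geq0$. Together with Lemma~\ref{lemma:sheaves}(i) and the properties noted after \eqref{JS}, this gives
\begin{equation}\label{delta}
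\delta(v(1))=\delta(v),\qquad\delta(r,\beta,n)=0\ \text{ if }r>0\text{ and }\beta^2<2rn.
\end{equation}

Insert $\VW'$ for $\VW$ in the right side of Theorem~\ref{thm:Toda}. By $[kj]_t=[k]_t[j]_{t^k}$ and Lemma~\ref{lemma:Jacobi}, the result is
\[ \sum_{k\geq1\text{ odd}}\frac1k\sum_{H\cdot\beta>0}\sum_{n\in\BZ}2\,\Omega(n,\beta^2/2)\big|_{t\mapsto t^k}\,p^{kn}Q^{k\beta}. \]
Only classes with $\beta^2\geq0$ contribute, and these are effective by Riemann-Roch. So this is the exponent in \eqref{PTformula}. By Theorem~\ref{thm:Toda}, formula \eqref{PTformula} is therefore equivalent to
\begin{equation}\label{linear}
\sum_{r\geq0}(-1)^{r-1}[r+n]_t\,\delta(r,\beta,n)=0\qquad\text{for all }n\text{ and all }\beta\text{ with }H\cdot\beta>0.
\end{equation}
In particular Conjecture~\ref{conj:VW} implies \eqref{PTformula}.

Conversely, assume \eqref{linear}. We show by induction on $r$ that $\delta(v)=0$ for all effective $v=(r,\beta,n)$ with $(r,\beta)\neq0$. Replacing $v$ by $v(j)$ changes neither $\delta(v)$ nor $\beta^2-2rn$. Taking $j\gg0$, we may assume
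\[ H\cdot\beta>0,\qquad n>0,\qquad 2n>\beta^2-2rn. \]
In \eqref{linear}, the terms of rank greater than $r$ then vanish by \eqref{delta}, and those of smaller rank vanish by induction. What remains is $[r+n]_t\,\delta(v)=0$. So $\delta(v)=0$.

Finally, for $v=(0,0,n)$ the conjecture says that $\VW(v)=0$, and this holds unconditionally. Here $J_m(v)=\Hilb^n(X)$. Okounkov's theorem \cite[Sec.~3]{Okounkov} states that, up to the sign of $p$,
\[ \sum_{n\geq0}\inv{\Hilb^n(X)}p^n=\Exp\,\chi\left(X,\frac{pK_X^{1/2}\,(T_X+K_X-T_X^{\vee}-K_X^{-1})}{(1-pK_X^{1/2})(1-pK_X^{-1/2})}\right), \]
where $\Exp$ is the plethystic exponential. On $X^T=Y$ the bracket in the numerator restricts to
\[ (T_Y-\Omega_Y)+(t-t^{-1})(K_Y-\CO_Y), \]
which has zero Chern character. So the series equals $1$, and $\VW(0,0,n)=0$ by \eqref{JS}.
\end{proof}

\end{document}
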